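# The optimal approximation factor for robust polynomial regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane, Karmalkar and Price recover a degree-$d$ polynomial to uniform error $(2+\varepsilon)\sigma$ from samples with noise $\sigma$ and any outlier rate below $1/2$. Their lower bounds on the factor are $1.09$ for $d=2$ and $1+\Omega(d^{-3})$ in general. We close this gap. In the setting of their main theorem, the optimal factor is $2-\Theta(1/d)+\Theta(d^2/m^2)$, where $m$ is the number of Chebyshev cells. When $\sigma$ is given, $O(d^2)$ uniform samples give a factor strictly below $2$, where $O(d^2/\varepsilon^2)$ previously gave $2+\varepsilon$. For Chebyshev samples we improve the dependence on $\varepsilon$ from $1/\varepsilon$ to $1/\sqrt\varepsilon$ and show that this is optimal. If the output may have degree $D$, the optimal factor is $1+\Theta(d^2/D^2)$.

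## 1. Introduction

### The problem

Let $\mathcal P_d$ be the real polynomials of degree at most $d$, where $d\ge1$, with the sup norm $\|\cdot\|$ on $[-1,1]$. We see samples $(x_i,y_i)$ of an unknown $p\in\mathcal P_d$. *Inliers* satisfy $|y_i-p(x_i)|\le\sigma$, and *outliers* are arbitrary. An output $q$ achieves *factor* $C$ if $\|q-p\|\le C\sigma$. An algorithm is *proper* if $q\in\mathcal P_d$. We use the two models of [KKP].

* **Good sample sets.** A sample set is *$(\alpha,m)$-good* if every cell $[\cos\frac{\pi j}m,\cos\frac{\pi(j-1)}m]$, $1\le j\le m$, contains a sample, and less than an $\alpha$ fraction of its samples are outliers.
* **Random samples.** The $x_i$ are i.i.d., either uniform or with the Chebyshev density $1/(\pi\sqrt{1-x^2})$. Each is independently designated an outlier with probability $\rho<1/2$. An adversary then chooses the labels $y_i$.

As in [KKP], we count linear programs. *Efficient* means polynomially many real operations, including trigonometric functions and their inverses, and polynomially many linear programs of polynomial size.

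### Previous results

The problem is due to Arora and Khot [AK]. Guruswami and Zuckerman [GZ] handled $\rho<1/\log d$. The main theorem of Kane, Karmalkar and Price [KKP, Theorem 1.4] gives factor $2+\varepsilon$ on good sets with $m=O_\alpha(d/\varepsilon)$, for any $\alpha<1/2$.

They prove the lower bounds $1.09$ (for $d=2$) and $1+\Omega(d^{-3})$ on the factor. They also show that any constant factor requires $\Omega(d^2)$ uniform samples or $\Omega(d\log d)$ Chebyshev samples.

To my knowledge these remain the best univariate bounds. Arora, Bhattacharyya, Boban, Guruswami and Kelman [ABBGK] extend the factor $2+\varepsilon$ to several variables, still with order $d/\varepsilon$ cells per axis. Meyer et al. [MMMWZ] treat $L_p$ regression. Their factor-2 barrier for $L_\infty$ concerns a different quantity, the distance from $q$ to an arbitrary function queried at finitely many points.

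### New results

Below, $c$ and $C$ are positive absolute constants, $K_\alpha\ge10$ depends only on $\alpha$, and $0<\delta\le1/3$ is the failure probability. All lower bounds allow the algorithm to know $\sigma$ and to use unlimited time.

**Theorem 1 (the optimal factor).** Let $0<\alpha<1/2$ and $m\ge K_\alpha d$.

(a) An efficient deterministic proper algorithm, which is not given $\sigma$, achieves on every $(\alpha,m)$-good set the factor
$$2-\frac{2}{d+2}+72\,\frac{d^2}{m^2}.$$

(b) For $d\ge4$, even without outliers, no deterministic proper algorithm achieves on every such set a factor smaller than
$$2-\frac{70}{d}+10^{-4}\,\frac{d^2}{m^2}.$$

(c) Every randomized proper algorithm with failure probability at most $\delta$ has factor at least $2-C(1/d+\sqrt{\delta/d})$. This holds without outliers and for any number of samples.

**Theorem 2 (uniform samples).** Given $\sigma$, an efficient proper algorithm achieves factor $2-\frac1{60d}$ from $O_\rho(d^2\log\frac1\delta)$ uniform samples. Without $\sigma$, for any $\varepsilon\in[0,1]$, an efficient proper algorithm achieves factor $2+\varepsilon$ from $O_\rho\big(\frac{d^2}{\varepsilon+1/d}\log\frac1\delta\big)$ uniform samples.

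**Theorem 3 (Chebyshev samples).** For any $\varepsilon\in[0,1]$, an efficient proper algorithm, which is not given $\sigma$, achieves factor $2+\varepsilon$ from
$$O_\rho\!\left(\frac{d}{\sqrt{\varepsilon+1/d}}\,\log\frac d\delta\right)$$
Chebyshev samples. Suppose that $\rho>0$, $d\ge C$ and $\varepsilon\le10^{-5}$. If either $\varepsilon\ge d^{-0.49}$ or $\delta\le d^{-2}$, then every proper algorithm needs this many samples, up to a factor depending only on $\rho$.

**Theorem 4 (higher-degree output).** Let $D\ge d$ and $m\ge K_\alpha d$. From an $(\alpha,m)$-good set, without $\sigma$, one can efficiently compute $q\in\mathcal P_D$ with factor
$$1+34\,d^2/m^2+37\,d^2/D^2.$$
For $d\ge2$, no deterministic algorithm with output in $\mathcal P_D$ achieves factor $1+c\,d^2/D^2$, for any number of samples.

The following table compares the bounds for constant $\rho$ and $\delta$.

| | [KKP] | This paper |
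|---|---|---|
| Factor with $m$ cells | $2+O(d/m)$ | $2-\frac2{d+2}+O(d^2/m^2)$ |
| Lower bound on the factor | $1+\Omega(d^{-3})$; $1.09$ for $d=2$ | $2-O(1/d)$; randomized, $2-O(d^{-1/2})$ |
| Uniform samples | $O(d^2/\varepsilon^2)$ for $2+\varepsilon$ | $O(d^2)$ for a factor below 2, given $\sigma$ |
| Chebyshev samples for $2+\varepsilon$ | $O(\frac d\varepsilon\log\frac d\varepsilon)$ | $O(d\log d/\sqrt{\varepsilon+1/d})$ |

Two questions remain open. For randomized algorithms with constant $\delta$, the optimal factor tends to $2$, but we locate the gap only between orders $1/d$ and $1/\sqrt d$. We also do not know whether the $O(d^2)$ bound requires knowing $\sigma$.

### Methods and credit

We use [KKP] for a constant-factor starting estimate. We then replace their cell medians by local median lines, of the kind introduced by Brown and Mood [BM]. This gives a non-polynomial estimate with error $(1+O(d^2/m^2))\sigma$.

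We round this estimate to degree $d$ in two ways. The first makes Grünbaum's extension [G] of Bohnenblust's bound [B] algorithmic. The second averages local centres, and needs only that the excess errors have a small sum.

The lower bounds combine Fejér kernels with the classical weighted extremal polynomials of Chebyshev, Markov, Bernstein and Szegő (see [A, Appendix A]). The idea of hiding a bump where all samples are outliers comes from [KKP].

## 2. Preliminaries

Substitute $x=\cos\theta$. This identifies $\mathcal P_d$ isometrically with the space $\mathcal T_d$ of even trigonometric polynomials of degree at most $d$. Write $P(\theta)=p(\cos\theta)$ and $\xi_i=\arccos x_i$. The Chebyshev cells become $m$ equal subintervals of $[0,\pi]$. The Chebyshev distribution becomes uniform on $[0,\pi]$, and the uniform distribution gets density $\frac12\sin\theta$.

Bernstein's inequality says that $\|G'\|\le d\|G\|$ and $\|G''\|\le d^2\|G\|$ for $G\in\mathcal T_d$. Let $\Gamma_L=\{\pi k/L:0\le k\le L\}$. At a maximum of $|G|$ we have $G'=0$, and a grid point lies within $\pi/(2L)$. Taylor's theorem gives
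$$\max_{\Gamma_L}|G|\ \ge\ \Big(1-\frac{\pi^2d^2}{8L^2}\Big)\|G\|.\tag{1}$$

We use [KKP, Theorem 1.4] only with a constant $\varepsilon$, in the following form.

**Starting estimate.** *For every $\alpha<1/2$ there is $K_\alpha$ such that, from an $(\alpha,m)$-good set with $m\ge K_\alpha d$, one can efficiently and deterministically compute $p_0\in\mathcal P_d$ with $\|p-p_0\|\le3\sigma$, without knowing $\sigma$.*

All our algorithms first subtract $p_0(x_i)$ from the labels, and add $p_0$ back at the end. In the upper bounds we may therefore assume
$$\|P\|\le3\sigma,\qquad\|P''\|\le3d^2\sigma.\tag{2}$$

For random samples put $\alpha=(\rho+\frac12)/2$. Consider an interval of probability $\mu$ that receives $T$ of the $n$ samples, of which $O$ are outliers. For $B\sim\mathrm{Bernoulli}(\rho)$, choose $t>0$ with $\mathbb E e^{t(B-\alpha)}=1-c_\rho<1$. Then
$$\Pr[O\ge\alpha T]\le\mathbb Ee^{t(O-\alpha T)}=(1-c_\rho\mu)^n\le e^{-c_\rho\mu n}.\tag{3}$$
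The event on the left includes the case $T=0$.

The $j$th Chebyshev cell has probability $1/m$ under the Chebyshev distribution, and at least $c\min(j,m+1-j)/m^2$ under the uniform distribution. Summing (3), as in [KKP], shows that the samples are $(\alpha,m)$-good with probability at least $1-\delta$ for
$$n=O_\rho\big(m\log\tfrac m\delta\big)\ \text{(Chebyshev)},\qquad n=O_\rho\big(m^2\log\tfrac1\delta\big)\ \text{(uniform)}.\tag{4}$$

## 3. Local median lines

**Lemma 5.** Divide $[0,\pi]$ into at least three consecutive intervals $I_j$, each containing a strict majority of inliers. Let $H_j$ be the largest length among $I_j$ and its neighbours. Assume (2). Without knowing $\sigma$, one can efficiently find affine functions $\ell_j$ with
$$|\ell_j-P|\le\big(1+\tfrac{27}8d^2H_j^2\big)\sigma\quad\text{on }I_j.$$

*Proof.* Define the median of $k$ numbers to be the $\lceil k/2\rceil$th smallest. At least half of the numbers lie weakly on each side of it.

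Suppose $I_j$ has two neighbours. The function
$$s\mapsto\operatorname*{med}_{\xi_i\in I_{j+1}}(y_i-s\xi_i)-\operatorname*{med}_{\xi_i\in I_{j-1}}(y_i-s\xi_i)$$
is continuous and tends to $\mp\infty$ as $s\to\pm\infty$, so it has a zero. Hence there is a line $\ell_j$ whose residuals $y_i-\ell_j(\xi_i)$ have median zero in both $I_{j-1}$ and $I_{j+1}$. This line passes through a sample from each of these intervals, so it can be found by trying all pairs.

Each of the two intervals contains an inlier with nonnegative residual. So $P-\ell_j\ge-\sigma$ at some $u\in I_{j-1}$ and at some $v\in I_{j+1}$. The error bound for linear interpolation gives, on $[u,v]\supseteq I_j$,
$$P-\ell_j\ge-\sigma-\tfrac18(v-u)^2\|P''\|\ge-\sigma-\tfrac{27}8d^2H_j^2\sigma.$$
Inliers with nonpositive residual give the matching upper bound.

On an end interval, let $\ell_j$ be the median label. It lies between two inlier labels. Since $P'(0)=P'(\pi)=0$, the oscillation of $P$ on this interval is at most $\frac12H_j^2\|P''\|\le\frac32d^2H_j^2\sigma$. The bound follows. ∎

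Let $f=\ell_j$ on $I_j$, with either choice at a shared endpoint. For the Chebyshev cells $H_j=\pi/m$, so
$$\|f-P\|\le(1+34\,d^2/m^2)\,\sigma.\tag{5}$$

## 4. Rounding to degree $d$ without knowing $\sigma$

The existence part of the next lemma is Grünbaum's theorem [G]. We include a proof.

**Lemma 6.** Let $\Gamma$ be a finite set, let $X\subseteq\mathbb R^\Gamma$ be a subspace of dimension $\nu\ge2$, and put $\Lambda=2\nu/(\nu+1)$. Given $f\in\mathbb R^\Gamma$, one can efficiently find $Q\in X$ with
$$\|Q-G\|_\infty\le\Lambda\|f-G\|_\infty\qquad\text{for every }G\in X.\tag{6}$$

*Proof.* By Helly's theorem for compact convex sets, existence follows if we can satisfy (6) for any $\nu+1$ elements $G_0,\dots,G_\nu$. Put $r_i=\|f-G_i\|_\infty$. We may assume all $r_i>0$, since otherwise $f\in X$ and $Q=f$ works. For a convex combination $Q=\sum_j\lambda_jG_j$,
$$\|Q-G_i\|_\infty\le\sum_{j\ne i}\lambda_j(r_i+r_j).$$

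By the minimax theorem, it suffices to show that for every probability vector $w$ there is a $j$ with $\sum_{i\neq j}w_i(r_i+r_j)\le\Lambda\bar r$, where $\bar r=\sum_i w_ir_i$. If this fails, then $r_j(1-2w_j)>(\Lambda-1)\bar r$ for all $j$. In particular every $w_j<1/2$. Convexity of $t\mapsto t/(1-2t)$ on $[0,1/2)$ now gives the contradiction
$$\bar r>(\Lambda-1)\,\bar r\sum_j\frac{w_j}{1-2w_j}\ge(\Lambda-1)\,\bar r\,\frac{\nu+1}{\nu-1}=\bar r.$$

To compute $Q$, note that (6) says that for each $\theta\in\Gamma$,
$$\sup_{G\in X}\big(G(\theta)-\Lambda\|f-G\|_\infty\big)\le Q(\theta)\le\inf_{G\in X}\big(G(\theta)+\Lambda\|f-G\|_\infty\big).$$
Each bound is the value of a linear program. One more linear program finds $Q$. ∎

**Proof of Theorem 1(a).** Apply Lemma 6 to the restrictions of $\mathcal T_d$ and $f$ to $\Gamma_m$, with $\nu=d+1$. Put $u=d^2/m^2\le1/100$. By (1), (5) and (6) with $G=P$,
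$$\|Q-P\|\le\Lambda\,\frac{1+34u}{1-1.24u}\,\sigma\le\Lambda(1+36u)\sigma\le\Big(2-\frac2{d+2}+72u\Big)\sigma.\qquad∎$$

For $\varepsilon\in[0,1]$, this factor is below $2+\varepsilon$ for a suitable $m=O_\alpha(d/\sqrt{\varepsilon+1/d})$. Such an $m$ is $O_\alpha(d^{3/2})$. Together with (4), this proves the upper bound of Theorem 3 and the second assertion of Theorem 2.

## 5. A factor below 2 from $O(d^2)$ uniform samples

With only $O(d^2)$ uniform samples, our estimate has a constant excess error near the endpoints. The following rounding tolerates this.

**Lemma 7.** Let $M=10d$ and $J_k=[\pi(k-1)/M,\pi k/M]$ for $1\le k\le M$. Suppose we are given $\sigma$, a function $f$, and numbers $e_k\ge0$ such that
$$|f-P|\le(1+e_k)\sigma\ \text{ on }J_k,\qquad\sum_ke_k\le\tfrac18.$$
Then we can efficiently find $Q\in\mathcal T_d$ with $\|Q-P\|\le(2-\frac1{60d})\sigma$.

*Proof.* The grid $\Gamma=\Gamma_{20d^2}$ contains the midpoint $\gamma_k$ of each $J_k$. Let
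$$\mathcal K=\{G\in\mathcal T_d:\ |G-f|\le(1+e_k)\sigma\text{ on }\Gamma\cap J_k\text{ for all }k\}.$$
This is a compact polytope containing $P$. Any two members differ by at most $(2+2e_k)\sigma\le\frac94\sigma$ on $\Gamma\cap J_k$. By (1), they differ by at most $3\sigma$ everywhere.

Let $Q_k\in\mathcal K$ be the average of a maximizer and a minimizer of $G(\gamma_k)$ over $\mathcal K$. Then $|Q_k(\gamma_k)-P(\gamma_k)|\le(1+e_k)\sigma$. By Bernstein's inequality, on $J_k$ we have
$$|Q_k-P|\le(1+e_k)\sigma+3d\sigma\cdot\frac\pi{2M}\le(\tfrac32+e_k)\sigma.$$

Since $\sum_k e_k\le1/8$, we can choose weights $\lambda_k\ge4e_k+\frac1{2M}$ with sum $1$. Put $Q=\sum_k\lambda_kQ_k$. On $\Gamma\cap J_k$,
$$|Q-P|\le\big[(1-\lambda_k)(2+2e_k)+\lambda_k(\tfrac32+e_k)\big]\sigma\le\big(2+2e_k-\tfrac12\lambda_k\big)\sigma\le\Big(2-\frac1{40d}\Big)\sigma.$$
Finally, (1) gives
$$\|Q-P\|\le\frac{2-1/(40d)}{1-1/(300d)}\,\sigma\le\Big(2-\frac1{60d}\Big)\sigma.\qquad∎$$

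**Proof of the first assertion of Theorem 2.** By (4), $O_\rho(d^2\log\frac1\delta)$ samples give the starting estimate with probability at least $1-\delta/2$.

We use Lemma 5 with a graded partition. Let $r=\lceil(60d)^{5/3}\rceil$ and $z_j=\frac\pi2(j/r)^{3/5}$ for $0\le j\le r$. Thus $z_j=z_1j^{3/5}$ and $c/d\le z_1\le\pi/(120d)$. Take the intervals $I_j=[z_{j-1},z_j]$ and their reflections in $\pi/2$.

For $j\le r$, the inequality $\sin\theta\ge2\theta/\pi$ shows that $I_j$ has probability at least
$$\frac{z_j^2-z_{j-1}^2}{2\pi}\ge\frac{z_1^2\,j^{1/5}}{2\pi}.$$
By (3), the probability that some interval lacks a strict majority of inliers is at most $2\sum_{j\ge1}\exp(-c'_\rho\, nj^{1/5}/d^2)$. This is at most $\delta/2$ for a suitable $n=O_\rho(d^2\log\frac1\delta)$.

By concavity, the lengths of $I_1,\dots,I_r$ decrease and satisfy $|I_j|\le z_j/j$. Hence $H_j\le2z_j/j=2z_1j^{-2/5}$, and
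$$\tfrac{27}8d^2H_j^2\le\tfrac1{100}\,j^{-4/5}.$$
If $I_j$ meets $J_k$, with $j\le r$ and $k\le M/2$, then $z_1j^{3/5}\ge\pi(k-1)/M\ge(k-1)z_1$. So in Lemma 7 we may take
$$e_k=e_{M+1-k}=\tfrac1{100}\max(1,k-1)^{-4/3}\qquad(k\le M/2).$$
These numbers sum to at most $\frac2{100}(1+\zeta(4/3))\le\frac1{10}$. Lemma 7 completes the proof. ∎

## 6. The hard instances

In Sections 6 and 7 we take $\sigma=1$ and $N=d+1\ge5$. The data will essentially be $Y(\theta)=a\cos N\theta$, with $a$ close to $1$. Its extrema are at the nodes $\theta_j=\pi j/N$, $j\in\mathbb Z_{2N}$. Summing geometric series gives
$$\sum_{j\in\mathbb Z_{2N}}(-1)^jQ(\theta_j)=0\quad\text{for every trigonometric polynomial $Q$ of degree less than }N.\tag{7}$$
So no output can follow the signs of $Y$ at all nodes. We construct polynomials within distance $1$ of $Y$ that take the value $(-1)^j(1+a)$ at prescribed nodes.

Write $\langle g\rangle$ for the mean of $g$ over the circle. The first lemma is the classical weighted extremal construction.

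**Lemma 8.** Let $W\in\mathcal T_d$ be nonnegative and not identically zero, and let $0\le a\le\exp\langle\log W\rangle$. Then some $U\in\mathcal T_d$ satisfies $|U(\theta)-a\cos N\theta|\le W(\theta)$ for all $\theta$.

*Proof.* By the Fejér–Riesz theorem, $W(\theta)=|h(e^{i\theta})|^2$ for a real polynomial $h$ of degree at most $d$ with no zeros in the open unit disc. Jensen's formula gives $h(0)^2=\exp\langle\log W\rangle$. Write $h(z)^2=\sum_{k=0}^{2d}h_kz^k$, and put
$$g(\theta)=\operatorname{Re}\big(e^{-iN\theta}h(e^{i\theta})^2\big)=\sum_{k=0}^{2d} h_k\cos((N-k)\theta).$$
Then $|g|\le W$. Also $g-h_0\cos N\theta\in\mathcal T_d$, because $|N-k|\le d$ for $1\le k\le 2d$. Take $U=a\cos N\theta-(a/h_0)g$. ∎

Next, consider the Fejér kernels
$$F_j(\theta)=\left(\frac{\sin(N(\theta-\theta_j)/2)}{N\sin((\theta-\theta_j)/2)}\right)^2.$$
Each is a trigonometric polynomial of degree $d$ with mean $1/N$. Let $\Theta$ be either parity class of $\mathbb Z_{2N}$. The kernels with indices in $\Theta$ have the same squared numerator, sum to $1$, and satisfy $F_i(\theta_j)=\mathbf 1[i=j]$ for $i,j\in\Theta$. At distance $t$ from $\theta_j$,
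$$F_j\ge\left(\frac{\sin(Nt/2)}{Nt/2}\right)^2.\tag{8}$$
This is at least $4/\pi^2$ for $t\le\pi/N$, and at least $0.09$ for $t\le3\pi/(2N)$.

Call the elements of $V=\{2,\dots,N-2\}$ *sites*. For $0\le\eta\le10^{-4}$, define the *windows*
$$\Omega_j=(\theta_j-w,\theta_j+w),\qquad w=40\sqrt\eta/N\le0.4/N.$$
They are pairwise disjoint, and they are empty if $\eta=0$.

**Lemma 9.** Let $A_1\subseteq A\subseteq V$, $s\in\{\pm1\}$ and $0\le a\le e^{-30|A|/N}$. Put $Y=a\cos N\theta$. Call $j\in A$ *active* if $(-1)^j=s$ and neither $j-2$ nor $j+2$ is in $A$. There is $P\in\mathcal T_d$ with $\|P\|\le3$ such that:

1. $|P-Y|\le1$ on $[0,\pi]\setminus\bigcup_{j\in A_1}\Omega_j$;
2. $|P-Y-(-1)^j\eta|\le1$ on $\Omega_j$ for every $j\in A_1$, active or not;
3. $(-1)^jP(\theta_j)=a+1+\eta\,\mathbf 1[j\in A_1]$ for every active $j$.

*Proof.* Extend $A$ and $A_1$ by the symmetry $j\mapsto-j$ to sets $\bar A,\bar A_1\subseteq\mathbb Z_{2N}$, and extend "active" in the same way. An active $j$ still has $j\pm2\notin\bar A$. Let $\Theta=\{j:(-1)^j=s\}$. Call $i\in\Theta$ a *guard* if it is not active and is within distance $2$ of $\bar A$. If $j$ is active, then $j+2$ is a guard. Define
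$$W=1-\sum_{j\text{ active}}F_j-\frac12\sum_{i\text{ guard}}F_i.$$
Then $W\in\mathcal T_d$ and $0\le W\le1$, and $W$ vanishes at the active nodes.

*The geometric mean of $W$.* Divide the circle into the $N$ arcs $|\theta-\theta_i|\le\pi/N$, $i\in\Theta$.

If $i$ is not active, then $W\ge F_i/2\ge2/\pi^2$ on its arc, and hence $-\log W\le3(1-W)$ there. At most $6|A|$ indices are active or guards, so $\langle1-W\rangle\le6|A|/N$. These arcs therefore contribute at most $18|A|/N$ to $\langle-\log W\rangle$.

If $i$ is active, then by (8), on its arc
$$W\ge\tfrac12F_{i+2}\ge\frac2{9\pi^2}\sin^2\frac{N(\theta-\theta_i)}2.$$
The mean of $-\log\sin^2$ over a period is $\log4$. So the mean of $-\log W$ on this arc is at most $\log(18\pi^2)<6$. There are at most $2|A|$ such arcs, and they contribute at most $12|A|/N$.

Thus $\exp\langle\log W\rangle\ge e^{-30|A|/N}\ge a$.

*The polynomial.* Take $U$ from Lemma 8 and put
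$$P=U+s\sum_{j\text{ active}}\big(1+\eta\,\mathbf 1[j\in\bar A_1]\big)F_j.$$
Property 3 holds because $U=Y$ at the zeros of $W$. Moreover,
$$|P-Y|\le1-\frac12\sum_{i\text{ guard}}F_i+\eta\sum_{\substack{j\in\bar A_1\\ \text{active}}}F_j\le1+\eta.\tag{9}$$
In particular $\|P\|\le3$.

Suppose $\theta\notin\Omega_j$ on the circle. Then $u=|\sin((\theta-\theta_j)/2)|\ge w/\pi\ge4\sqrt\eta\cdot\pi/N$. Since $F_j$ and $F_{j+2}$ have the same numerator,
$$F_{j+2}(\theta)\ge\Big(\frac u{u+\pi/N}\Big)^2F_j(\theta)\ge4\eta F_j(\theta).$$
Outside the windows of the active members of $\bar A_1$, inequality (9) therefore gives
$$|P-Y|\le1-\frac14\sum_{i\text{ guard}}F_i.\tag{10}$$
This proves property 1.

For property 2, first let $j\in A_1$ be active. On $\Omega_j$,
$$1+\eta\ge s(P-Y)\ge F_j-W\ge2F_j-1\ge\frac8{\pi^2}-1\ge\eta-1,$$
which is the claim.

Now let $j\in A_1$ be inactive. If $j\in\Theta$, then $j$ is a guard. Otherwise $j-1$ and $j+1$ lie in $\Theta$ and cannot both be active, so one of them is a guard. In either case some guard $i$ has $F_i\ge0.09$ on $\Omega_j$. By (10), $|P-Y|\le0.98\le1-\eta$ there. ∎

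## 7. Lower bounds for proper algorithms

For an output $Q\in\mathcal T_d$, put $t_j=(-1)^jQ(\theta_j)$. If $\|Q\|>6$, its distance from every polynomial of Lemma 9 exceeds $3$. If $\|Q\|\le6$, then (7) reads $\frac12t_0+t_1+\dots+t_{N-1}+\frac12t_N=0$, and so
$$\sum_{j\in V}t_j\le18.\tag{11}$$

**Proof of Theorem 1(b).** Take $\eta=10^{-4}d^2/m^2$ and $a=e^{-30/N}$. The windows are disjoint open intervals of length less than $\pi/m$. So each cell has an interior point outside all windows. Place one sample at such a point in each cell, with its label given by $Y$.

For $j\in V$, let $P_j$ come from Lemma 9 with $A=A_1=\{j\}$ and $s=(-1)^j$. Every sample is an inlier for every $P_j$. We may assume the output has $\|Q\|\le6$. By (11), some $j\in V$ has $t_j\le18/(d-2)$. For this $j$,
$$\|P_j-Q\|\ge a+1+\eta-\frac{18}{d-2}\ge2+\eta-\frac{70}d.\qquad∎$$

With $\eta=0$, the $P_j$ are pairwise within distance $2$, yet they lie in no ball of $\mathcal P_d$ of radius less than $2-70/d$. So Bohnenblust's upper bound $2-\frac2{d+2}$ on the Jung constant of $\mathcal P_d$ has a second term of the right order.

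A randomized algorithm can usually avoid a single bad site, so we next use many sites at once.

**Proposition 10.** There is an absolute constant $c_0>0$ with the following property. Let $1200/N\le\varepsilon\le10^{-5}$, and fix a randomized proper algorithm.

(a) For any distribution of the sample locations, there are a polynomial and a labelling without outliers for which the error exceeds $2-\varepsilon$ with probability at least $\frac38(1-e^{-c_0\varepsilon^2N})$.

(b) For $n$ Chebyshev samples with outlier probability $\rho>0$, put $n_*=2300\,n\sqrt\varepsilon/N$. There are a polynomial and an adversary for which the error exceeds $2+\varepsilon$ with probability at least $\frac38(1-e^{-c_0\varepsilon^2N\rho^{n_*}})$.

*Proof.* In case (a) put $\eta=0$ and $\gamma=1$. In case (b) put $\eta=5\varepsilon$ and $\gamma=\rho^{n_*}$. In both cases put
$$a=1-\varepsilon/2,\qquad k=\varepsilon N/120,\qquad\tau=\varepsilon/2400.$$
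By *failure* we mean that the error exceeds the stated threshold.

**The experiment.** Independently, make each site *tall* with probability $\tau$, *short* with probability $\tau$, and *empty* otherwise. Let $A$ be the set of nonempty sites, let $A_1$ be the set of tall sites, and put $Z=|A|$. Since $k\ge10$ and $\mathbb EZ\le k/10$,
$$(1+\mathbb EZ)/k\le1/5.\tag{12}$$
Choose an independent uniform sign $s$. If $Z\le k$, then $a\le e^{-30Z/N}$, and Lemma 9 provides the true polynomial $P$.

Independently of all this, draw the sample locations and designate the outliers. Let $R$ be the set of tall sites whose window contains an inlier. Label every sample by the function
$$Y+\eta\sum_{j\in R}(-1)^j\mathbf 1_{\Omega_j}.$$
When $Z\le k$, these labels are legal by properties 1 and 2. It suffices to bound $\Pr[Z\le k\text{ and failure}]$ from below. Averaging then fixes one choice of $(A,A_1,s)$ with $Z\le k$ whose failure probability is at least as large.

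**Conditioning.** Let $n_j$ be the number of samples in $\Omega_j$. In case (b), call site $j$ *light* if $n_j\le n_*$, and *heavy* otherwise. Since $\mathbb En_j=2wn/\pi\le n_*/40$, each site is heavy with probability at most $1/40$. So the event $\mathcal G$ that at least half the sites are light has probability at least $0.95$. In case (a), let $\mathcal G$ be the sure event.

Let $\mathcal F$ record the sample locations, the set $R$ and the algorithm's coins. It determines the output $Q$. Given $\mathcal F$, the sign $s$ is still uniform and independent of the site states.

The site states also remain independent of each other. Indeed, the windows are disjoint, so membership of $j$ in $R$ depends only on its own state and on the outlier designations in its own window. By Bayes' rule, a site $j\notin R$ is empty with conditional probability at least $1-2\tau$, and short with conditional probability at least $\tau$. In case (b), it is tall with conditional probability at least $\tau\rho^{n_j}$.

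Put $\Pi=1-e^{-c_0\varepsilon^2N\gamma}$. We claim that on $\mathcal G$,
$$\Pr[Z\le k\text{ and failure}\mid\mathcal F]\ge\frac\Pi2\Big(1-\frac{1+\mathbb E[Z\mid\mathcal F]}k\Big).\tag{13}$$
This is trivial if the bracket is not positive. So assume it is positive, which implies $|R|\le k$. If $\|Q\|>6$, the algorithm fails whenever $Z\le k$, and Markov's inequality gives (13). So assume also that $\|Q\|\le6$.

**Many sites are vulnerable.** Assign each site a threshold $\beta_j$ and a target state:

* in case (a), $\beta_j=\varepsilon/2$ and the target is short;
* for light sites in case (b), $\beta_j=3\varepsilon$ and the target is tall;
* for heavy sites in case (b), $\beta_j=-2\varepsilon$ and the target is short.

Let $B_0=\{j\in V:t_j<\beta_j\}$. By property 3, the algorithm fails if $Z\le k$ and some $j\in B_0$ is active and in its target state.

In both cases $\sum_V\beta_j\ge\varepsilon(N-3)/2$, and $t_j\ge\beta_j-7$ for every $j$. By (11),
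$$18\ge\varepsilon(N-3)/2-7|B_0|,$$
so $|B_0|\ge\varepsilon N/20$. Delete from $B_0$ all members of $R\cup(R+2)\cup(R-2)$. This removes at most $3k=\varepsilon N/40$ sites. Let $B$ be a largest residue class modulo $6$ among the remaining sites. Then $|B|\ge\varepsilon N/240$, and the members of $B$ have a common parity.

For $j\in B$, let $\mathcal E_j$ be the event that $j$ is in its target state and $j\pm2\notin A$. The triples $\{j-2,j,j+2\}$ are disjoint, so these events are conditionally independent. Each has conditional probability at least $\tau\gamma(1-2\tau)^2\ge\tau\gamma/2$. With $c_0=1/(240\cdot4800)$, their union $\mathcal E$ satisfies $\Pr[\mathcal E\mid\mathcal F]\ge\Pi$.

**Keeping $Z\le k$.** For a site $i$, let $\mathcal E^{(i)}\subseteq\mathcal E$ be the union of those $\mathcal E_j$ whose triple omits $i$. It is conditionally independent of the state of $i$. When $\mathcal E_j$ occurs, its triple contains exactly one member of $A$. Hence
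$$Z\,\mathbf 1_{\mathcal E}\le\mathbf 1_{\mathcal E}+\sum_{i\in V}\mathbf 1[i\in A]\,\mathbf 1_{\mathcal E^{(i)}}.$$
It follows that $\mathbb E[Z\mathbf 1_{\mathcal E}\mid\mathcal F]\le\Pr[\mathcal E\mid\mathcal F]\,(1+\mathbb E[Z\mid\mathcal F])$. By Markov's inequality,
$$\Pr[\mathcal E,\ Z\le k\mid\mathcal F]\ge\Pi\Big(1-\frac{1+\mathbb E[Z\mid\mathcal F]}k\Big).$$
Independently, with probability $1/2$, the sign $s$ matches the parity of $B$. A site witnessing $\mathcal E$ is then active, and the algorithm fails. This proves (13).

Finally, $\mathcal G$ is determined by $\mathcal F$ and is independent of $Z$. Integrating (13) over $\mathcal G$ and using (12) gives probability at least $\frac12\cdot0.95\cdot0.8\cdot\Pi\ge\frac38\Pi$. ∎

We will use the elementary implication
$$\tfrac38(1-e^{-X})\le\delta\le\tfrac13\quad\Longrightarrow\quad X\le7\delta.\tag{14}$$

**Proof of Theorem 1(c).** Take $\varepsilon=C'(1/d+\sqrt{\delta/d})$, with $C'$ so large that $\varepsilon N\ge1200$ and $c_0\varepsilon^2N>7\delta$. If $\varepsilon\le10^{-5}$, then Proposition 10(a) and (14) rule out factor $2-\varepsilon$. Otherwise the claim is trivial with $C=2\cdot10^5\,C'$. ∎

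**Proof of the lower bound in Theorem 3.** Put $\varepsilon'=\max(\varepsilon,1200/N)$. This is $\Theta(\varepsilon+1/d)$, and it is at most $10^{-5}$ for large $d$. An algorithm with factor $2+\varepsilon$ also has factor $2+\varepsilon'$. Proposition 10(b) and (14) give
$$n\ \ge\ \frac{N}{2300\sqrt{\varepsilon'}\,\log(1/\rho)}\ \log\frac{c_0\varepsilon'^2N}{7\delta}.$$
If $\varepsilon\ge d^{-0.49}$, the argument of the last logarithm is at least $c\,d^{0.02}/\delta$. If $\delta\le d^{-2}$, it is at least $c/(d\delta)\ge c\,(d/\delta)^{1/3}$. In either case it is at least $(d/\delta)^{0.01}$ for large $d$. ∎

## 8. Higher-degree output: proof of Theorem 4

**Upper bound.** Extend the function $f$ of (5) evenly and periodically. The Fejér–Korovkin kernel [K] is a nonnegative $\kappa\in\mathcal T_D$ with $\langle\kappa\rangle=1$ and $\langle\kappa(t)\cos t\rangle=\cos\frac\pi{D+2}$. Explicitly, it is proportional to
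$$\Big|\sum_{l=0}^D\sin\tfrac{(l+1)\pi}{D+2}\,e^{ilt}\Big|^2.$$
Since $t^2\le\frac{\pi^2}2(1-\cos t)$ on $[-\pi,\pi]$, we have $\langle t^2\kappa(t)\rangle\le\pi^4/(4D^2)$.

Output $Q=\kappa*f\in\mathcal T_D$. Its coefficients are explicit because $f$ is piecewise affine. The kernel is nonnegative and even, so Taylor's theorem, (2) and (5) give
$$\|Q-P\|\le\|f-P\|+\tfrac12\|P''\|\,\langle t^2\kappa(t)\rangle\le\Big(1+34\frac{d^2}{m^2}+37\frac{d^2}{D^2}\Big)\sigma.$$

**Lower bound.** Now put $N=10D$, $\theta_j=\pi j/N$ and $k=\lfloor d/2\rfloor$. For $D\le j\le9D$, define
$$\psi_j(\theta)=\frac1k\sum_{l=1}^k\cos^2(l\phi),\qquad\phi=\arcsin\frac{\cos\theta-\cos\theta_j}2.$$
This is a polynomial of degree at most $2k$ in $\sin\phi$, so $\psi_j\in\mathcal T_d$. Also $0\le\psi_j\le1$ and $\psi_j(\theta_j)=1$.

If $k|\phi|\le\pi/2$, then $1-\psi_j\ge4k^2\phi^2/(3\pi^2)$. Otherwise $k\ge2$ and $k|\sin\phi|\ge\sqrt2$, so
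$$1-\psi_j=\frac12-\frac{\sin(k\phi)\cos((k+1)\phi)}{2k\sin\phi}\ge\frac12-\frac1{2\sqrt2}.$$
For $\theta\in[0,\pi]$ and $t=\theta-\theta_j$, we have
$$|\phi|\ge\Big|\sin\frac{\theta+\theta_j}2\,\sin\frac t2\Big|\ge\frac{\sin(\pi/20)}\pi\,|t|.$$
Hence $1-\psi_j\ge c_1\min(1,d^2t^2)$ for an absolute constant $c_1\in(0,1]$.

Put $a=c_1d^2/(2N^2)$, $Y=a\cos N\theta$ and $P_j=(-1)^j(1+a)\psi_j$. Then $a(1-\cos Nt)\le1-\psi_j$, and therefore
$$-a\le(-1)^j(P_j-Y)=1-(1+a)(1-\psi_j)+a(1-\cos Nt)\le1.$$
So labels given by $Y$ are legal, with $\sigma=1$, for every $P_j$. They are also legal for the constant polynomials $\pm(1-a)$.

Suppose $Q\in\mathcal T_D$ is within $1+a/2$ of all these polynomials. The two constants force $\|Q\|\le3a/2$. The $P_j$ and evenness force $(-1)^jQ(\theta_j)\ge a/2$ on at least four fifths of $\mathbb Z_{2N}$. The mean of $(-1)^jQ(\theta_j)$ is then at least
$$\frac45\cdot\frac a2-\frac15\cdot\frac{3a}2>0,$$
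contradicting (7). So the factor exceeds $1+a/2=1+c_1d^2/(400D^2)$. ∎
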